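\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\red}{{\rm red}}
\begin{document}
\title[A sharp genus bound for certain Shimura curves]{A sharp genus bound for certain Shimura curves in the Torelli locus}
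\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $Y$ be a smooth complex projective curve and $\varphi:Z\to Y$ a non-isotrivial semi-stable family of curves of genus $g\geq 2$. We write $S$ for the set of points where the Jacobian is not compact, and $\V$ for the local system $R^1\varphi_*\Q$ on $Y\setminus S$. The sheaf $\varphi_*\omega_{Z/Y}$ is the sum of an ample bundle of some rank $g_0$ and a unitary flat bundle. The family of Jacobians reaches the Arakelov bound if
$$2\cdot\deg(\varphi_*\omega_{Z/Y})=g_0\cdot\deg(\Omega^1_Y(\log S)).$$
In this case $\V_\C=\V_1\oplus\U$, where $\V_1$ has a maximal Higgs field and $\U$ is unitary.

Viehweg and Zuo \cite{VZ} classified the families of abelian varieties reaching this bound, up to isogenies and \'etale coverings. If $\U$ is defined over $\Q$, one gets a constant abelian variety times a power of a modular elliptic curve or of a family of Mumford type. If not, one gets the more complicated families of \cite[Theorem 0.7]{VZ}, for which $\U$ has infinite monodromy. They ask in which dimensions these can be families of Jacobians. For the second class we find the optimal bound.

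\begin{thm}\label{main}
Assume that the Jacobian of $\varphi:Z\to Y$ reaches the Arakelov bound and that $\U$ is not defined over $\Q$. Then $g_0=2$ and $g\leq 7$.
\end{thm}

The bound is attained by $y^9=x(x-1)(x-t)$, see Example \ref{ex}. The main step in the proof is a local statement, in which the Arakelov bound plays no role.

\begin{thm}\label{local}
Let $f:X\to\Delta$ be a non-isotrivial smooth family of curves of genus $g$ over a disk. If the fibres carry $g-2$ linearly independent holomorphic forms with constant periods, then $g\leq 7$. In particular $g_0\geq 3$ for every non-isotrivial family of genus $g\geq 8$.
\end{thm}

The Coleman--Oort conjecture, in its sharp form, says that for $g\geq 8$ no Shimura subvariety of $\sA_g$ of positive dimension is generically contained in the locus of Jacobians. A Shimura curve in this locus need not give a family of curves reaching the Arakelov bound, because the Torelli map ramifies along the hyperelliptic locus. Theorem \ref{local} only needs a disk around a general point, so it applies regardless.

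\begin{corollary}\label{CO}
For $g\geq 8$, no Shimura curve in $\sA_g$ with $g_0\leq 2$ is generically contained in the locus of Jacobians.
\end{corollary}

This covers the Shimura curves given by a hermitian plane over a CM field of any degree, indefinite at one place, with any constant factor and after any Hecke translation.

J.~Chen \cite{Ch} recently obtained the Coleman--Oort conjecture for $g\geq 1000$. For families reaching the Arakelov bound he shows that $g_0\leq 4$ and $g\leq 21$. The case $g_0=g$ and the hyperelliptic locus had been studied by Lu and Zuo \cite{LZ}. For $g_0=2$, Xiao's inequality \cite{Xi} and its extension to the flat summand \cite{CLZ} give $g\leq 11$.

We do not settle the question of Viehweg and Zuo completely. What is left is the following.

\begin{corollary}\label{rest}
If a family of Jacobians of genus $g\geq 8$ reaches the Arakelov bound, then over an \'etale covering of $Y$ it is isogenous to the product of a constant abelian variety and a family of dimension $3$ or $4$ without unitary part.
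\end{corollary}

For Theorem \ref{local} we consider an invertible subsheaf of $\Omega^1_X$ of maximal degree on the fibres, as is done in the work of Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN} and of Gonz\'alez-Alonso, Stoppino and Torelli \cite{GST}. It defines a foliation on $X$, and Section \ref{s1} lists the possibilities. Colombo, Frediani and Pirola \cite{CFP} studied deformations of rank one and two by means of the second fundamental form of the Torelli map. For $g=8$ and $9$ we need conditions of higher order. In Sections \ref{s2} to \ref{s4} we get them by writing down the foliation and differentiating the resulting relations with respect to the parameter.

Section \ref{s5} shows that $g_0=2$ in Theorem \ref{main}. The comparison of two intersection numbers used there is due to Chen \cite{Ch}. We add the case of equality and its Galois conjugate.

\section{Flat forms and foliations}\label{s1}

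In Sections \ref{s1} to \ref{s4} we derive a contradiction from the following.

\begin{assumption}\label{ass}
The family $f:X\to\Delta$ is as in Theorem \ref{local}, and $g\geq 8$.
\end{assumption}

Let $t$ be the coordinate on $\Delta$; a dot means $\partial/\partial t$. We freely replace $\Delta$ by a small disk around a general point. Thus all dimensions and multiplicities are constant, and all choices made on a fibre $C$ depend holomorphically on $t$. A ``constant'' may depend on $t$. Invertible sheaves on $C$ are written additively, and $K$ is the canonical one.

Integrating the $g-2$ given forms along the fibres, starting from a section, one sees that they are restrictions of closed holomorphic forms on $X$. Hence $\Omega=\Omega^1_X|_C$, which is an extension
$$0\longrightarrow\sO_C\cdot dt\longrightarrow\Omega\longrightarrow K\longrightarrow 0,$$
satisfies $h^0(\Omega)\geq g-1$.

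\begin{lemma}\label{cdf}
No invertible subsheaf of $\Omega^1_X$ contains $g-2$ closed forms which are independent on $C$. The curve $C$ is not hyperelliptic.
\end{lemma}

\begin{proof}
By the Castelnuovo--de Franchis theorem for families over a disk \cite{GST}, such forms are pulled back from a fixed curve. The map from $C$ to it has degree at least $2$, so $2g-2\geq 2(2g-6)$, which is false.

If $C$ is hyperelliptic, we may choose our closed forms anti-invariant. Their wedge products are then invariant, whereas all holomorphic two-forms on $X$ are anti-invariant. So they vanish, contrary to the first part.
\end{proof}

We recall some facts on curves (see \cite{ACGH}, \cite{MS}). If $h^0(N)\geq 2$ and $h^1(N)\geq 2$, the Clifford index
$$\deg N-2h^0(N)+2=g+1-h^0(N)-h^0(K-N)$$
is at least $1$, and at least $2$ unless $C$ is trigonal.

Let $C$ be trigonal with pencil $P$. By Maroni's theorem, one of $N$ and $K-N$ is a multiple $rP$ plus base points, with $r+1$ sections. The direct image of $K$ on ${\mathbb P}^1$ is $\sO(e_1)\oplus\sO(e_2)\oplus\sO(-2)$, with $e_1+e_2=g-2$ and $e_1\geq e_2\geq (g-4)/3$. Hence $e_2\geq 2$. Moreover $C$ has no base point free pencil of degree $4$.

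For any base point free pencil $P$ and any bundle $G$, the function $k\mapsto h^0(G(kP))$ is convex. By Riemann--Roch $h^0(\Omega(P))-h^0(\Omega(-P))=2\deg P$. It follows that
$$h^0(\Omega(-kP))\geq g-1-k\cdot\deg P\qquad\mbox{for }k\geq 0.$$

Choose a line subbundle $A\subset\Omega$ of maximal degree and put $B=\Omega/A=K-A$. By the theorem of Segre and Nagata \cite{Na}, $\deg A\geq (g-2)/2$.

\begin{proposition}\label{cases}
One of the following holds.
\begin{enumerate}
\item[a.] $\deg B\leq 4$.
\item[b.] $C$ is trigonal and $B=2P$.
\item[c.] $\Omega\simeq A\oplus B$, and $H^0(A-B)\otimes H^0(B)\to H^0(A)$ is surjective.
\item[d.] $\Omega\simeq A\oplus B$, $g=8$, and $C$ is not trigonal. Both $A$ and $B$ are base point free, $B$ maps $C$ birationally onto a plane sextic, $h^0(A)=4$ and $h^0(A-B)=1$.
\end{enumerate}
In the last three cases $h^0(\Omega)=h^0(A)+h^0(B)=g-1$.
\end{proposition}

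\begin{proof}
Assume first that there is a double covering $\pi:C\to E$ of an elliptic curve, and write $K=\pi^*N$, where $2N$ is the branch divisor. The involution extends to $X$. So the Kodaira--Spencer class, a linear form on $H^0(2K)$, factors through the invariant part $H^0(E,2N)$. It defines an extension of $N$ by $-N$ with at least $g-3$ sections. On an elliptic curve such a bundle has a subbundle $N-N_0$, with $N_0$ effective of degree at most $2$. Then the class vanishes on $H^0(2K-\pi^*N_0)$. Hence $K-\pi^*N_0$ lifts to $\Omega$, and a) holds.

So assume that $C$ is not bielliptic and that $\deg B\geq 5$. Since $h^0(A)+h^0(B)\geq g-1$, the Clifford index of $A$ and $B$ is at most $2$. In particular both have at least two sections.

If $C$ is trigonal, then $h^0(\Omega(-2P))>0$, so $\deg A\geq 6$. By Maroni's theorem either b) holds or $A=2P$. In the latter case $B$ is base point free and birational, as $e_2\geq 2$.

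If $C$ is not trigonal, $A$ and $B$ have Clifford index $2$ and no base points. The sheaf $A$ is not a pencil, for otherwise $h^0(\Omega(-A))\geq 3$ and some map $A\to\Omega$ has a zero. A base point free series of degree $2r+2$ and dimension $r\geq 2$ is birational unless $C$ is hyperelliptic, trigonal or bielliptic.

In the remaining cases, therefore, $\deg B=2r+2$ and $\deg A=2r'+2$, with $r,r'\geq 2$ and $r+r'=g-3$. The series $|B|$ is birational of dimension $r$, and all its sections lift to $\Omega$. By Castelnuovo's lemma the image of $S^2H^0(B)$ in $H^0(2B)$ has dimension at least $3r$, while
$$h^0(2B)=3r+2-r'+h^0(A-B).$$
Now $h^0(A-B)$ is zero for $r'<r$. It is at most $1$ for $r'=r$, in which case $r\geq3$. It is at most $r'-r$ for $r'>r$, by Clifford's theorem. So $h^0(A-B)=r'-2$, and $S^2H^0(B)\to H^0(2B)$ is surjective.

As all sections of $B$ lift, the class of $\Omega$ in ${\rm Ext}^1(B,A)=H^0(2B)^\vee$ vanishes on this image. Hence $\Omega$ splits, and $r'\geq r$ by the choice of $A$.

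If $r'=r$, then $A=B$ and c) holds. If $r'>r$, then $r=2$ and $g\leq 10$. For $g=10$ the sextic is smooth and $A=2B$, so c) holds. For $g=9$, c) follows from the base point free pencil trick for $A-B$. For $g=8$ we get d).
\end{proof}

\begin{construction}\label{fol}
Extend $A$ to a subbundle $\sA\subset\Omega^1_X$. Let $D$ be the divisor of the image of $dt$ in $B$, so that $B=\sO(D)$. Let $V$ be the meromorphic vector field annihilated by $\sA$ with $dt(V)=1$.

Near a point $p$ of multiplicity $m=m_p$ in $D$, choose coordinates $(t,\zeta)$ on $X$ with $D_\red=\{\zeta=0\}$. Then $\sA$ is generated by
$$\eta=dt-s\,d\zeta,\qquad\mbox{and}\qquad V=\partial_t+s^{-1}\partial_\zeta,$$
where $s$ is $\zeta^m$ times a unit. The image in $H^0(\sO(D))$ of a holomorphic form $u$ on $X$ is $u(V)$, and
\begin{equation}\label{lift}
u|_C\equiv u(V)\,s\,d\zeta \pmod s.
\end{equation}
\end{construction}

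\begin{lemma}\label{rule}
Assume that $h^0(\Omega)=g-1$, and let $\alpha$ be a section of $\sA$.
\begin{enumerate}
\item[a.] There is a holomorphic form $\alpha'$ on $X$ such that the Lie derivative of $\alpha$ is $L_V\alpha=\alpha'-\psi(\alpha)dt$, where $\psi(\alpha)=\alpha'(V)$. If $\psi(\alpha)$ is constant, $L_V\alpha$ is a section of $\sA$.
\item[b.] If $\alpha=h\eta$ near $p$, then $\psi(\alpha)$ has the same polar part as $-h_\zeta/s$. For $\alpha\in H^0(A-D)$ and $h=\tau s$, this polar part is $-m\tau(p)/\zeta$.
\item[c.] Assume that $\Omega=A\oplus B$, and write $dt=s_A+s_B$. Then
$$L_V\alpha\in H^0(A)+\frac{H^0(B)}{s_B}\cdot s_A.$$
The same holds with $A$ and $B$ interchanged, for the vector field $V'$ annihilated by $B$ with $dt(V')=1$. The section $s_A$ is not in the image of $H^0(A-B)\otimes H^0(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every holomorphic form on $X$ is a combination of closed ones with coefficients in $\sO_\Delta$. So $d\alpha=dt\wedge\alpha'$, and contraction with $V$ gives a). Locally $L_V(h\eta)=(Vh+h\dot s/s)\eta$, and the coefficient of $dt$ gives b). The first two statements of c) follow from a), by decomposing $\alpha'$.

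Let $\alpha\in H^0(A-D)$ and $\phi\in H^0(\sO(D))$. By b) and (\ref{lift}), the residue theorem for $\phi\alpha'|_C$ reads
$$\sum_p m_p\cdot(\phi\alpha/\eta)(p)=0.$$
But $s_A/\eta$ has the value $1$ at each point of $D$.
\end{proof}

In particular, case c) of Proposition \ref{cases} does not occur.

\section{Foliations with at most four tangencies}\label{s2}

Assume that $\deg D\leq 4$. If $u(V)$ were constant for each of our closed forms, the forms $u-u(V)dt$ would contradict Lemma \ref{cdf}. So $x=u(V)$ is non-constant for one of them. Its polar divisor $D_0\leq D$ has degree $3$ or $4$, and $H^0(\sO(D))=\langle 1,x\rangle$. If $\deg D=4$, then $h^0(\Omega)=g-1$, and Lemma \ref{rule} applies.

\begin{lemma}\label{three}
The degree of $D_0$ is not $3$.
\end{lemma}

\begin{proof}
Otherwise $D=D_0$ or $D=D_0+p$, with $D_0\in|P|$. We may assume that $x$ has no zero on $D$. Suppose that $\omega\in H^0(K-2D_0)$ is such that
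\begin{equation}\label{cong}
(x^2\omega-u|_C)\cdot(1/x)_\zeta\equiv 0\pmod s
\end{equation}
at all points of $D$. By (\ref{lift}), the form $Vx\cdot\omega$ has the same residues along $D$ as $dx/x$. These add up to $-3$, and $Vx\cdot\omega$ has no other poles. So there is no such $\omega$.

Since $e_2\geq 2$, one can always solve $x^2\omega\equiv u|_C$ on $D_0$. One can solve it on $D_0+p$ unless $p$ is a base point of $K-3P$. Hence (\ref{cong}) has a solution, except if $D=D_0+p$, where $x$ is unramified at $p$, $e_2=2$, and $p$ is a zero of the section of $K-e_1P$.

That section has $10-g\leq 2$ zeros. Multiplying it by a binary form of degree $e_1-2\geq 2$, we find a section of $K-2P$ of order exactly $2$ at $p$. This is an element $\alpha\in H^0(A-D)$ with $\tau(p)\neq 0$. By Lemma \ref{rule}, b), $x$ has a pole at $p$ and only simple poles, so $D_0=p+p'+p''$.

Take $\zeta=1/x$. Then $\tau(p')=\tau(p'')\neq 0$. At $p'$ and $p''$ the holomorphic forms $u|_C$ and $x^2\alpha|_C$ have the values $s_\zeta\, d\zeta$ and $-\tau s_\zeta^2\, d\zeta$, and both forms vanish at $p$. Multiplying by $x$ and taking residues gives
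$$s_\zeta(p')+s_\zeta(p'')=s_\zeta(p')^2+s_\zeta(p'')^2=0.$$
This is impossible, since $s_\zeta(p')\neq 0$.
\end{proof}

So $D$ is the polar divisor of $x$, of degree $4$, and $C$ is not trigonal. Riemann--Roch gives $h^0(A-D)\geq g-6$. As $D$ moves, the number $\nu=h^0(A-D)-h^0(A-2D)$ is positive.

\begin{lemma}\label{red}
There is some $\alpha\in H^0(A-D)$ with $\psi(\alpha)$ non-constant.
\end{lemma}

\begin{proof}
Otherwise $H^0(A-D)=H^0(A-D-D_\red)$, by Lemma \ref{rule}, b). The polar parts of the forms $x^3\alpha|_C$, for $\alpha\in H^0(A-D)$, fill a space of dimension $\nu$. They are bounded by $D-D_\red$ and their residues add up to zero. Hence $\deg D_\red\leq 2$, and $\nu=1$ if $\deg D_\red=2$.

Assume that $\deg D_\red=2$, and let $\alpha\in H^0(A-2D)$. Since $x\alpha\in H^0(A-D)$, the order of $\alpha$ at each $p\in D$ is at least $2m_p+1$. The operator $L_V$ lowers this order by exactly $m_p+1$. So $L_V\alpha\in H^0(A-D)$. Then $L_V\alpha$ has order at least $m_p+1$, and $\alpha$ has order at least $2m_p+2$. Thus $A-2D-2D_\red$, of degree $2g-18$, has at least $g-7$ sections. This contradicts Clifford's theorem.

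Assume that $D=4p$. The function $\psi(\alpha)$ has a pole of order $4$ or none. By Lemma \ref{rule}, b), no section of $A$ has order $2$, $3$ or $4$ at $p$. So $h^0(K-9p)\geq g-5$, and the Clifford index of $9p$ is at most $1$. But $C$ is not trigonal.
\end{proof}

\begin{proposition}\label{four}
Case a) of Proposition \ref{cases} does not occur.
\end{proposition}

\begin{proof}
By Lemmas \ref{red} and \ref{rule}, b), the divisor $D$ is reduced and $\nu=1$. By convexity,
$$H^0(A-D)=\langle 1,x,\ldots,x^{k-1}\rangle\cdot\omega$$
for some $\omega\in H^0(A-kD)$. Since $g-6\leq k\leq (2g-6)/4$, the pair $(g,k)$ is $(8,2)$ or $(9,3)$. In both cases $H^0(2D)=\langle 1,x,x^2\rangle$.

Take $\zeta=1/x$ and $\alpha_0=x^k\omega$. Write $H^0(A)=W\cdot\alpha_0$ and $\sL h=L_V(h\alpha_0)/\alpha_0$. For the section $\zeta\alpha_0$, the value $\tau\neq0$ is the same at all points of $D$. So $\alpha_0$ generates $A$ along $D$, and $\alpha_0|_C=-\tau s_\zeta^2\,\zeta\,d\zeta+O(\zeta^2)$. The residue theorem for $xu|_C$ and $x^2h\alpha_0|_C$ gives
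\begin{equation}\label{sums}
\sum_{p\in D}s_\zeta(p)=0\qquad\mbox{and}\qquad\sum_{p\in D}h(p)s_\zeta(p)^2=0\quad\mbox{for }h\in W.
\end{equation}
In particular $s_\zeta$ does not take the same value at all four points.

For $k=3$ the form $L_V\omega$ lies in $H^0(A-D)=\langle\zeta,\zeta^2,\zeta^3\rangle\alpha_0$, and it begins with $3s_\zeta^{-1}\zeta\alpha_0$. This is a contradiction, so $k=2$.

\smallskip\noindent{\bf Step 1.} We compute $V$. Adding a constant to $x$, we arrange that $\psi(\alpha_0)$ is constant. Then $\mu=\sL(1)$ and $a=\frac12\sL(\zeta^2)$ lie in $W$, and
$$V\zeta=\frac a\zeta-\frac{\zeta\mu}2,\qquad \sL\zeta=\frac a\zeta+\frac{\zeta\mu}2,\qquad a|_D=s_\zeta^{-1}.$$
The restrictions of $(\sL\zeta)\alpha_0$ and $xa\alpha_0$ to $C$ are holomorphic. Hence $\zeta\mu\alpha_0\in H^0(A-D)$, that is, $\mu\in\langle1,\zeta\rangle$. Multiplying $\omega$ by a function of $t$, we get $\mu=c\zeta$ with $c$ constant.

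By Lemma \ref{rule}, a), we have $\sL W\subset W+\C\cdot a/\zeta$. Comparing poles shows that for $h\in W$ the derivative $h_\zeta$ has the same value at all points of $D$.

\smallskip\noindent{\bf Step 2.} We look at the poles of $a=\zeta^3(c/2-Vx)$. They lie over $x=0$. At such a point let $x$ vanish to order $e$ and $\omega$ to order $n\geq0$, and let $z$ be a reduced local equation of $\{x=0\}$ in $X$. Up to regular functions,
$$\frac cx=\mu\equiv(2e+n)\frac{Vz}z\qquad\mbox{and}\qquad 2ax^2=\frac{L_V\omega}\omega\equiv n\frac{Vz}z.$$
Therefore
\begin{equation}\label{zero}
2ax^2\equiv\frac{n}{2e+n}\cdot\frac cx.
\end{equation}
Let $\Tr$ be the trace for the covering $x$. It follows that $\Tr(a)$ is a polynomial in $\zeta$ of degree at most $3$, in which $\zeta^3$ has the coefficient $\kappa c$ for a rational number $\kappa\geq 0$.

\smallskip\noindent{\bf Step 3.} Write $\sL a=M+\sigma a/\zeta$, with $M\in W$ and $\sigma$ constant. Explicitly,
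$$\dot a+\Big(\frac a\zeta-\frac{c\zeta^2}2\Big)a_\zeta+c\zeta a=M+\frac{\sigma a}\zeta.$$
Divide by $a$ and sum over the four branches near $\zeta=0$. With $\Lambda=\Tr(\log a)$ this gives
$$\dot\Lambda+\frac{\Tr(a)_\zeta}{\zeta}-\frac{c\zeta^2}2\Lambda_\zeta+4c\zeta=\Tr\Big(\frac Ma\Big)+\frac{4\sigma}\zeta.$$
By Step 1 and (\ref{sums}), the $\zeta$-derivatives of $\Lambda$ and of $\Tr(M/a)$ vanish at $\zeta=0$, for all $t$. So the coefficient of $\zeta$ gives $(3\kappa+4)c=0$, and $c=0$.

Now (\ref{zero}) shows that $ax^2\in H^0(2D)=\langle1,x,x^2\rangle$. Hence $a=s_\zeta^{-1}$ takes the same value at all points of $D$, contrary to (\ref{sums}).
\end{proof}

\section{Trigonal curves}\label{s3}

In this section we assume case b) of Proposition \ref{cases}. Let $x$ be a coordinate for the pencil $P$ whose fibre over $\infty$ is general. Then $D$ is given by a quadratic polynomial $b(x)$. We write $R_k$ for the polynomials in $x$ of degree at most $k$, and a prime for $\partial/\partial x$.

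\begin{lemma}\label{split}
One has $e_2=2$ and $\Omega\simeq A\oplus B$. With $n=g-6$ there is a section $\alpha_0$ such that $H^0(A)=R_n\alpha_0\oplus\C s_A$.
\end{lemma}

\begin{proof}
Write $H^0(A)=R_{e_1-2}\alpha_0\oplus R_{e_2-2}\alpha_1$. The restriction $\theta$ of $dt$ to $D$ is a section of $A|_D$. Applying (\ref{lift}) to a lifting of $1/b$, one finds $\theta=c_0\alpha_0+c_1\alpha_1$ with $c_i\in\C[x]/(b)$.

For a section $h\eta$ of $A|_D$, let $\ell(h\eta)$ be the sum of the residues of $h\,dx/b$ along $D$. Then $\ell(\theta)=0$ and $\ell(x\theta)\neq 0$. For $\alpha\in H^0(A)$ the form $Vx\cdot\alpha|_C/b$ is regular outside of $D$, so $\ell(\alpha)=0$.

Thus $x\theta$ does not extend to $C$, which forces $e_2=2$. Since $\ell$ vanishes on $\C[x]\alpha_0$ and on $\alpha_1$, we also find that $c_1$ is a non-zero constant. So $\theta$ extends to a section $s_A$ of $A$. The section $dt-s_A$ vanishes on $D$ and defines a splitting $B\to\Omega$.
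\end{proof}

\begin{proposition}\label{trig}
Case b) of Proposition \ref{cases} does not occur.
\end{proposition}

\begin{proof}
Write $s_A=y\alpha_0$ and $s_B=b\beta_0$. On the Hirzebruch surface of invariant $n$, the smooth curve $C$ has an equation
$$F=F_3y^3+F_2y^2+F_1y+F_0,\qquad F_j\in R_{4+(2-j)n}.$$
Here $\deg F_3=4-n\leq 2$ and $\deg F_0=2n+4$. As $s_A$ and $s_B$ have no common zero, $F_0$ is prime to $b$.

\smallskip\noindent{\bf Step 1.} We compute the two vector fields. By Lemma \ref{rule}, c),
$$L_VH^0(A)\subset\Big(R_n+\frac ybR_2\Big)\alpha_0,\qquad L_{V'}H^0(B)\subset\Big(R_2+\frac byR_n\Big)\beta_0.$$
The part of $h\mapsto L_V(h\alpha_0)/\alpha_0$ which is free of $y$ is a first order differential operator preserving $R_n$. Since $n\geq 2$, it comes from $\mathfrak{gl}_2$. After a M\"obius transformation of $x$ depending on $t$, and a corresponding change of $\alpha_0$, we may assume it is zero. Then
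$$Vx=\frac{\gamma y}b,\qquad L_V\alpha_0=\frac{\beta y}b\alpha_0,\qquad Vy=M-\frac{\sigma y+\beta y^2}b,$$
with $\beta,\gamma\in\C[x]$, $M\in R_n$ and $\sigma\in R_2$.

Scale $F$ so that $\alpha_0|_C=-3b\,dx/F_y$. The field $V-V'$ is vertical and $\alpha_0(V-V')=-1/y$. Hence $(V-V')x=F_y/(3by)$. Since $V'x\in\C[x]+(b/y)\C[x]$, there are polynomials $p_1$, $p_2$ with
$$F_3=\gamma,\quad F_2=b\,p_1,\quad F_1=b^2p_2,\qquad V'x=-\tfrac13(2p_1+b\,p_2/y).$$

The polynomial vector field $bV$ is tangent to $X$, so $bVF=(\lambda_0+\lambda_1y)F$ with $\lambda_i\in\C[x]$. The coefficient of $y^j$ is
\begin{multline}\label{coef}
b\dot F_j+\gamma F_{j-1}'+(j+1)bMF_{j+1}\\
=(\lambda_0+j\sigma)F_j+(\lambda_1+(j-1)\beta)F_{j-1}.
\end{multline}
For $j=0$ this shows that $\lambda_0=lb$ with $l$ constant, and that $\dot F_0=lF_0-Mb^2p_2$.

The form $dt\wedge\alpha_0$ is, up to a numerical factor, the residue of $b\,dt\wedge dx\wedge dy/F$. Taking its Lie derivative gives $\beta y={\rm div}(bV)-\lambda_0-\lambda_1y$. Hence
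\begin{equation}\label{div}
\lambda_0=\dot b-\sigma\qquad\mbox{and}\qquad\lambda_1=\gamma'-3\beta.
\end{equation}

Finally, $dt$ is closed, so $L_Vs_A$ and $-L_{V'}s_B$ have the same restriction to $C$. There $b\beta_0=-y\alpha_0$. So $bM-\sigma y$ and $y\cdot V'b$ differ by an element of $byR_2+b^2R_n$. Together with (\ref{div}) this gives
\begin{equation}\label{modb}
\sigma\equiv\dot b\equiv\tfrac13b'p_1\qquad\mbox{and}\qquad M\equiv-\tfrac13b'p_2\pmod b.
\end{equation}

\smallskip\noindent{\bf Step 2.} The rational function $\rho=\lambda_1/\gamma$ does not depend on $t$.

Indeed, by (\ref{modb}) the equations (\ref{coef}) for $j=2$ and $j=1$ imply
\begin{gather}
b'(p_1^2-3\gamma p_2)\equiv0\pmod b,\label{two}\\
\gamma F_0'-\lambda_1F_0=b^2p_3\qquad\mbox{with}\qquad p_3\equiv\tfrac13b'p_1p_2\pmod b.\label{one}
\end{gather}
Differentiate (\ref{one}) with respect to $t$ and insert $\dot F_0$. Modulo $b^2$ the result is
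$$\dot\gamma F_0'-\dot\lambda_1F_0\equiv 2b(\gamma Mb'p_2+\dot b\,p_3)\equiv\tfrac29\,b\,b'^2p_2(p_1^2-3\gamma p_2),$$
and the right hand side is zero modulo $b^2$ by (\ref{two}). Eliminating $F_0'$ by means of (\ref{one}), we see that $b^2$ divides $\gamma\dot\lambda_1-\dot\gamma\lambda_1$.

By (\ref{coef}), the polynomial $\gamma F_0'-\lambda_1F_0$ has degree at most $n+6$, whereas $\deg(\gamma F_0)=n+8$. So
\begin{equation}\label{inf}
\rho=\frac{2n+4}x+O(x^{-2}).
\end{equation}
In particular $\gamma\dot\lambda_1-\dot\gamma\lambda_1$ has degree at most $3$. Being divisible by $b^2$, it is zero.

\smallskip\noindent{\bf Step 3.} Let $x_0$ be a finite pole of $\rho$. By Step 2 it is a zero of $\gamma$ which does not depend on $t$.

Suppose that it is a simple zero. Let $i\leq 2$ be the largest index with $F_i(x_0)\neq 0$. Equation (\ref{coef}) for $j=i+1$ shows that $i\beta+\lambda_1$ vanishes at $x_0$. By (\ref{div}), the residue of $\rho$ is $-i/(3-i)$.

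Suppose that it is a double zero. Then $F_2(x_0)\neq0$, because $C$ is smooth. Equation (\ref{coef}) for $j=3$ shows that $2\beta+\lambda_1$ vanishes twice at $x_0$, and the residue is $-4$.

So the sum of the residues at the finite poles is not positive, contrary to (\ref{inf}).
\end{proof}

\section{Plane sextics and the proof of Theorem \ref{local}}\label{s4}

Assume case d) of Proposition \ref{cases}, and let $\tau$ span $H^0(A-B)$. By Lemma \ref{rule}, c),
$$H^0(A)=\tau H^0(B)\oplus\C s_A.$$
Since $h^0(2A)=9$, these sections satisfy a quadratic relation. It does not contain $s_A^2$, because $A$ has no base points. So there is a non-zero $\beta_0\in H^0(B)$ with $s_A\beta_0\in\tau\cdot S^2H^0(B)$.

Take $\beta_0=0$ as the line at infinity and put $\alpha_0=\tau\beta_0$. In suitable affine coordinates,
$$H^0(B)=W_1\beta_0,\quad H^0(A)=W\alpha_0,\qquad W_1=\langle1,x,y\rangle,\quad W=\langle1,x,y,q\rangle,$$
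where $q=xy$ or $q=x^2$. Write $s_A=a\alpha_0$ and $s_B=b\beta_0$. We may assume that $a\in q+W_1$.

Let $F(t,x,y)$ be the equation of the sextic. We have $\deg A=8$, and $C$ is not trigonal. So $F$ has bidegree $(4,4)$ if $q=xy$. If $q=x^2$, we give $x$ and $y$ the weights $1$ and $2$; then $F$ has weight $8$ and contains $y^4$. The span $W^k$ of the $k$-fold products of elements of $W$ consists of the polynomials of bidegree at most $(k,k)$, respectively of weight at most $2k$.

By adjunction on the toric surface given by the Newton polygon of $F$, all holomorphic forms lie in $WW_1\,dx/F_y$. This space has dimension $8$, and so has $WW_1\,\alpha_0|_C/b\subset H^0(K)$. We can therefore scale $F$ so that $\alpha_0|_C=-b\,dx/F_y$. Since $\alpha_0(V-V')=-1/a$, we have on $X$
\begin{equation}\label{ham}\tag{$*$}
ab\,(V-V')=F_y\partial_x-F_x\partial_y.
\end{equation}

\begin{proposition}\label{sextic}
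Case d) of Proposition \ref{cases} does not occur.
\end{proposition}

\begin{proof}
By Lemma \ref{rule}, c), there are linear maps $M:W\to W$ and $\Psi:W\to W_1$ with
$$L_V(h\alpha_0)=\Big(Mh-\frac ab\Psi h\Big)\alpha_0.$$
Let $M^\sharp$ be the vector field with components $Mx-xM1$ and $My-yM1$, and define $\Psi^\sharp$ in the same way. Then
$$bV=b(\partial_t+M^\sharp)-a\Psi^\sharp,\qquad aV'=a(\partial_t+N^\sharp)-b\Phi^\sharp,$$
where $N:W_1\to W_1$ and $\Phi:W_1\to W$ are the corresponding maps for $V'$.

Write $q=xw$, with $w=y$ or $w=x$, and put
$$\delta M=Mq+q\,M1-x\,Mw-w\,Mx.$$
The Leibniz rule gives $b\cdot\delta M=a\cdot\delta\Psi$ on $C$. Both sides have degree at most $5$, so they are equal as polynomials.

\smallskip\noindent{\bf Step 1.} The linear part of $b$ is not zero and does not divide $q$.

Otherwise we may assume that $b\in\langle1,x\rangle$. Both sides of the first component of (\ref{ham}) have degree at most $3$ in $y$, so they agree as polynomials. The term in $y^3$ on the left comes from $a^2\Psi^\sharp x$. Hence $a$ and $\Psi^\sharp x$ both involve $y$. Then $a\cdot\delta\Psi$ has degree $3$ in $y$ if $q=xy$, and degree $2$ if $q=x^2$. The degree of $b\cdot\delta M$ in $y$ is smaller in both cases, a contradiction.

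So $a$ and $b$ are coprime and have a common zero $z$ in the affine plane. Since $dt$ has no zeros, $F(z)\neq0$.

\smallskip\noindent{\bf Step 2.} We normalize $M$ and $\Psi$. By Step 1, $\delta M=a\ell$ and $\delta\Psi=b\ell$. Here $\ell\in W$ if $q=xy$, and $\ell\in\langle1,x,x^2\rangle$ if $q=x^2$. In both cases $\ell=\delta\epsilon$ for a linear form $\epsilon:W\to\C$. Replacing $(M,\Psi)$ by $(M-a\epsilon,\Psi-b\epsilon)$, we get
$$\delta M=\delta\Psi=0.$$
If $q=x^2$, the value $\epsilon(y)$ is arbitrary, and we arrange that $My\in W_1$.

Now $M=M^\sharp+M1$ and $\Psi=\Psi^\sharp+\Psi1$ on $W$. The terms of highest degree in $\delta\Psi$ and $\delta M$ show that $\Psi1$ is constant and that $M1\in W_1$. Thus $\Psi^\sharp$ is an affine vector field preserving $W$.

Both sides of (\ref{ham}) now have degree at most $5$, so it is an identity of polynomial vector fields. It follows that $F_x$ and $F_y$ lie in the ideal $(a,b)^2$. Applying (\ref{ham}) to $F$, we also see that $b$ divides the polynomial $(bV)F$. As $bV$ is tangent to $X$,
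\begin{equation}\label{flow}
b\,(\dot F+M^\sharp F-lF)=a\,\Psi^\sharp F
\end{equation}
for some polynomial $l$.

\smallskip\noindent{\bf Step 3.} The polynomial $l$ is constant, and $M^\sharp$ is an affine vector field preserving $W$.

The operators $M^\sharp+4M1$ and $\Psi^\sharp$ preserve $W^4$. By (\ref{flow}), $b\,(l+4M1)F\in W^5$. By Step 1, $l+4M1$ is constant, so $l\in W_1$.

The differential of $F$ in $x$ and $y$ vanishes to second order at $z$, for all $t$. Hence the differentials of $\dot F$ and $M^\sharp F$ vanish at $z$. The right hand side of (\ref{flow}) vanishes there to third order. So $F(z)\,dl=0$, and $l$ and $M1$ are constant. The cubic terms of $\delta M$, together with the normalization of $My$, now show that $Mx$ and $My$ lie in $W_1$.

\smallskip\noindent{\bf Step 4.} The linear part of $\Psi^\sharp$ has the form $\lambda_1x\partial_x+(\lambda_2y+cx)\partial_y$, with $c=0$ if $q=xy$. The same holds for $M^\sharp$, with other coefficients.

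In degree $5$, the contribution of $V'$ to (\ref{ham}) is a multiple of the Euler field. So, by Euler's formula, the part of degree $6$ of $F$ is
$$F^{(6)}=\tfrac16\,q^2x\big((\lambda_2-\lambda_1)y+cx\big)\neq0.$$
The terms of degree $8$ in (\ref{flow}) show that the linear part of $\Psi^\sharp$ annihilates $F^{(6)}$. This leaves three possibilities. In each of them we find a monomial which occurs on the right of (\ref{flow}) but not on the left.

\begin{enumerate}
\item[i.] $q=xy$ and $\lambda_2=-\lambda_1\neq0$. Let $x^4y^j$ occur in $F$, with $j\leq2$ maximal. Since $4\lambda_1+j\lambda_2\neq0$, we can take $x^5y^{j+1}$.
\item[ii.] $q=x^2$ and $\lambda_2=-5\lambda_1\neq0$. Let $x^{2j}y^{4-j}$ occur in $F$, with $j\leq 1$ maximal. Since $2j\lambda_1+(4-j)\lambda_2\neq0$, we can take $x^{2j+2}y^{4-j}$.
\item[iii.] $q=x^2$, $\lambda_1=\lambda_2=0$ and $c\neq0$. Then $x^2y^3$ occurs in $F$. Otherwise the Newton polygon would lie in the triangle with vertices $(0,0)$, $(6,0)$ and $(0,4)$, which has only $7$ interior points. So we can take $x^5y^2$.\qedhere
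\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} and Corollary \ref{CO}]
Under Assumption \ref{ass}, the four cases of Proposition \ref{cases} are excluded by \ref{four}, \ref{trig}, \ref{rule} and \ref{sextic}. Hence $g\leq7$.

Near a general point, a Shimura curve generically contained in the locus of Jacobians carries a non-isotrivial family of smooth curves. The unitary part provides $g-g_0$ forms with constant periods. So $g_0\leq2$ implies $g\leq7$.
\end{proof}

\section{Galois conjugates and the proof of Theorem \ref{main}}\label{s5}

Let $\varphi:Z\to Y$ be as in Theorem \ref{main}, with $Z$ smooth. By \cite[4.2]{VZ} the set $S$ is empty. So all fibres are of compact type, and the Jacobian $J\to Y$ is an abelian scheme.

Put $r=g_0$. By \cite[1.4 and 3.7]{VZ}, $\V_1$ is defined over $\bar\Q\cap\R$, and after an \'etale covering $\V_1=\LL\otimes\T$. Here $\LL$ is the uniformizing variation of rank two, and $\T$ is real orthogonal of rank $r$. The orthogonal complement of the polarization in $\bigwedge^2\V_1$ is
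$$\textstyle\bigwedge^2_0\V_1=\W_s\oplus\W_a,\qquad \W_s=S^2_0\T,\quad \W_a=S^2\LL\otimes\bigwedge^2\T,$$
where $S_0^2$ denotes the trace free part.

\begin{construction}\label{abel}
The map $z\mapsto(2g-2)z-K$ extends to a morphism $Z\to J$. As a flat bundle of real tori, $J$ carries a closed one-form with values in $\V_\R$. Let $\alpha$ be its pullback to $Z$, divided by $2g-2$. In a unitary frame of $\V^{0,1}$,
$$\alpha=\sum_j(\phi_je_j+\bar\phi_j\bar e_j).$$
The $\phi_j$ are of type $(1,0)$ and restrict to an orthonormal basis of holomorphic forms on each fibre. We let $e_1,\ldots,e_r$ correspond to a real orthonormal frame of $\T$. The form $\frac12\alpha\wedge\alpha$ defines a rational class $\gamma\in H^2(Z,\bigwedge^2\V)$ of type $(2,2)$.

We identify the real elements of type $(1,1)$ in $\bigwedge^2\V$ with hermitian matrices. The polarization induces a flat symmetric pairing on $\bigwedge^2\V$. We normalize it so that $H^2=|H|^2$, the square of the Hilbert--Schmidt norm, for these elements.

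Each node $\nu$ cuts its fibre into two parts. Let $C_\nu$ be one of them. Then $C_\nu\cdot C_{\nu'}=-\delta_{\nu\nu'}$, and $P_\nu=\int_{C_\nu}\gamma$ is the orthogonal projector onto the tangent space of the Jacobian of $C_\nu$.

Let $\W$ be an orthogonal direct factor of $\bigwedge^2\V_\C$, perpendicular to the polarization. An index $\W$ denotes the projection to $\W$. The class $\gamma_\W+\sum_\nu P_{\nu,\W}[C_\nu]$ vanishes on every component of every fibre. By the Leray spectral sequence it gives a class $N_\W\in H^1(Y,\V\otimes\W)$, and
\begin{equation}\label{square}
-\gamma_\W^2=\sum_\nu P_{\nu,\W}^2-N_\W^2.
\end{equation}

Put
$$I=\sum_{1\leq j<k\leq r}\int_Z\phi_j\wedge\phi_k\wedge\bar\phi_j\wedge\bar\phi_k.$$
The $\bigwedge^2\V_1$-component of $\frac12\alpha\wedge\alpha$ consists of the matrix $(i\phi_j\wedge\bar\phi_k)$, and of the forms $\phi_j\wedge\phi_k$ and their conjugates. Each of these two parts has square $-2I$. The symmetric part of the matrix has square $-I$, and its trace has square $2I$. Hence
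\begin{equation}\label{values}
\gamma_{\wedge^2\V_1}^2=-4I,\qquad\gamma_{\W_s}^2=-\Big(1+\frac2r\Big)I,\qquad\gamma_{\W_a}^2=-3I.
\end{equation}
\end{construction}

\begin{lemma}\label{pos}
If $r\geq2$, then $I>0$.
\end{lemma}

\begin{proof}
Let $\tau$ be the coordinate on the upper half plane. After multiplication by a common function of $\tau$, we have $\phi_j=d\xi_j+\tau\,d\eta_j$ for $j\leq r$, with real functions $\xi_j$ and $\eta_j$. Thus
$$d\phi_j=\frac{d\tau\wedge(\phi_j-\bar\phi_j)}{\tau-\bar\tau}.$$
If $I=0$, then $\phi_2=h\phi_1$ on an open set. Differentiating and multiplying by $\phi_1$ gives $h=\bar h$. But on a fibre $h$ is a non-constant meromorphic function.
\end{proof}

The inequality in the next proposition, and the method of proof, are those of \cite[Theorem 4.1]{Ch}. We give the details since we need the case of equality.

\begin{proposition}\label{equal}
One has $r\leq4$. If $r=4$, then $N_\W=0$ for $\W=\bigwedge^2_0\V_1$.
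\end{proposition}

\begin{proof}
We may assume $r\geq2$. The classes $N_{\W_s}$ and $N_{\W_a}$ are real of type $(2,2)$ (see \cite{Zu}, \cite{Sa}). Let $\U'$ be unitary of type $(p,q)$. The Higgs field of $\LL$ is an isomorphism, so only the two extreme terms of the Higgs complex of $S^k\LL\otimes\U'$ contribute to its cohomology. Thus $H^1(Y,S^k\LL\otimes\U')$ has only the types $(k+1+p,q)$ and $(p,k+1+q)$.

The system $\V\otimes\W_a$ is a sum of such factors, with $(k;p,q)$ equal to $(3;0,0)$, $(1;1,1)$, $(2;1,0)$ or $(2;0,1)$. So $N_{\W_a}=0$. Since $\W_s$ is orthogonal, the Hodge index theorem gives $N_{\W_s}^2\leq0$, with equality only for $N_{\W_s}=0$.

Fix a node. Write $P_\nu=\left(\begin{smallmatrix}H&G\\G^*&*\end{smallmatrix}\right)$ with $H$ of size $r$. The components of $P_\nu$ in $\W_a$ and $\W_s$ are $H_a=\frac12(H-\bar H)$ and the trace free part $H_s$ of $\frac12(H+\bar H)$. We claim that
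\begin{equation}\label{node}
|H_s|^2\geq\frac{r-2}r\,|H_a|^2.
\end{equation}

In our frame the derivative of the period matrix is a non-zero multiple of $E=\left(\begin{smallmatrix}1_r&0\\0&0\end{smallmatrix}\right)$. By Fay's formula \cite[Chapter III]{Fa}, its block between the two sides of the node has rank at most one. Hence the skew matrix
$$P_\nu E-EP_\nu^t=\begin{pmatrix}H-\bar H&-\bar G\\G^*&0\end{pmatrix}$$
has rank at most two.

We may assume that $H_a\neq0$. Then the kernel $T'$ of $H_a$ is a real subspace of codimension $2$, and $G^*$ vanishes on it. Since $H-H\cdot H=GG^*$, it follows that $H$ preserves $T'$ and is a real projector there.

Let $\lambda_1,\lambda_2\in[0,1]$ be the other two eigenvalues of $H$, and let $m$ be the distance from their mean to $\{0,1\}$. Then $|H_a|^2\leq\frac12(\lambda_1-\lambda_2)^2\leq2m^2$. On the other hand, $r|H_s|^2$ is the sum of the squares of the differences of the eigenvalues of $\frac12(H+\bar H)$. This sum is at least $2(r-2)m^2$, which proves (\ref{node}).

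Now (\ref{square}), (\ref{values}) and (\ref{node}) give
$$\Big(1+\frac2r\Big)I\geq\frac{r-2}r\cdot3I-N_{\W_s}^2,\qquad\mbox{that is,}\qquad\frac{8-2r}r\,I\geq-N_{\W_s}^2\geq0.$$
Both assertions follow by Lemma \ref{pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use \cite[Theorems 0.7 and 6.2]{VZ}. Let $F$ be the totally real field attached to $Y$, and let $L_i\subset F$ be the subfields attached to the non-constant simple factors of $J$. Since $\U$ is not defined over $\Q$, some $L_i$ is different from $\Q$. In particular $F\neq\Q$.

A factor with $L_i\neq\Q$ contributes a positive multiple of $2^{[F:L_i]}$ to $r$. A factor with $L_i=\Q$ would contribute at least $4$. By Proposition \ref{equal}, $r$ is therefore $2$ or $4$, and all the $L_i$ are equal to one field $L\neq\Q$.

Let $\sigma$ be an automorphism of $\bar\Q$ which is not the identity on $L$. Then $\V_1^\sigma$ is unitary. Being a sum of isotypic components of $\V_\C$, it is a subvariation. Hence $\V_1^\sigma=\U'\oplus\bar\U'$, with $\U'$ a local system of type $(1,0)$. Define $I_\sigma$ like $I$, using a unitary frame of $\bar\U'$. The computation of (\ref{values}) gives $\gamma^2_{\wedge^2\V_1^\sigma}=-4I_\sigma$. Since $\gamma$ is rational, Lemma \ref{pos} implies $I_\sigma\neq0$.

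Assume that $r=4$. Conjugating Proposition \ref{equal} by $\sigma$, we find $N_\W=0$ for $\W=\bigwedge^2_0\V_1^\sigma$. The same then holds for its direct factor
$$\textstyle\W'=\bigwedge^2\U'\oplus\bigwedge^2\bar\U'.$$
The $P_\nu$ are of type $(1,1)$, so they have no component in $\W'$. Now (\ref{square}) gives $2I_\sigma=-\gamma_{\W'}^2=0$, a contradiction.

Hence $g_0=2$, and $g\leq7$ by Theorem \ref{local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rest}]
By Theorem \ref{main}, $\U$ is defined over $\Q$. By Theorem \ref{local} and \cite[Theorem 4.1]{Ch}, $g_0$ is $3$ or $4$. Now apply \cite[Theorems 0.2 and 0.5]{VZ}.
\end{proof}

\section{Examples and open cases}

\begin{example}\label{ex}
The families $y^m=x(x-1)(x-t)$, for $m=5$, $7$ and $9$, have genus $4$, $6$ and $7$ (see \cite{dJN}, \cite{Mo}). An eigenspace of the covering group has Hodge numbers $(1,1)$ exactly for the two characters $(m\pm1)/2$. All the others are unitary, so $g_0=2$.

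The period map of these two eigenspaces is the Schwarz map of the triangle with three angles $\pi/m$. After passing to a suitable torsion free subgroup of the triangle group, the Jacobians therefore reach the Arakelov bound. The system $\U$ is not defined over $\Q$, because it contains Galois conjugates of the two eigenspaces.

The case $m=9$ shows that the bounds in \ref{main}, \ref{local} and \ref{CO} are optimal. Its fibres are trigonal with $e_2=1$, a value which cannot occur for $g\geq8$.
\end{example}

The proof of Theorem \ref{local} starts from the fact that $g-1$ sections of $\Omega$ force the Clifford index of $C$ to be at most $2$. For $g=8$ and $g_0=3$ or $4$, the corresponding estimate no longer restricts the curve. We do not know whether the families described in Corollary \ref{rest} exist. The Coleman--Oort conjecture for Shimura curves with $g_0\geq3$ and $8\leq g<1000$ also remains open in general.

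\end{document}
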